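\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\title{The Space Complexity of Private Continual Counting,\\ with Applications to Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to release $k$ running counts over $T$ time steps with differential privacy. The optimal error is now known, but the known mechanisms that attain it keep at least a logarithmic number of noise values per counter.

We determine the trade-off between memory and error, including the leading constant. For root mean squared error $E$, ranging from a constant times the optimal pure-privacy error up to $T^{1/3}$, privacy costs $\frac14\log_2(T/E^3)$ bits per counter when the exact counts are available for free. Without free counts, and for polylogarithmic error, the total cost is $\frac54\log_2T$ bits per counter. Both statements hold up to an additive $\gamma\log_2T$, for any fixed $\gamma>0$. The lower bound applies to every $(\eps,\delta)$-private mechanism with small constant $\delta$, linear or not. The matching mechanism is $\eps$-private.

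We also show how to sample the Gaussian binary tree mechanism exactly, in constant time per query, from a \emph{constant number of words} per counter, and we give a pure-privacy variant with optimal error. Hence linear sketches can be run under continual observation with a constant-factor overhead in both time and space. This removes the $\Theta(\log T)$ space overhead in the data structure of Pagh and Sejer and answers their question about pure privacy.
\end{abstract}

\section{Introduction}

A mechanism for \emph{continual counting} receives updates to $k$ counters and publishes estimates after each of $T$ time steps. The whole sequence of estimates must be differentially private. This primitive is the usual way of making sketches, histograms and gradient methods private over time, and the binary tree mechanism~\cite{DNPR,CSS} is its standard solution. The error of that mechanism was recently shown to be optimal~\cite{BDL,HL}, and Pagh and Sejer~\cite{PS} showed that its Gaussian version can answer a query in constant time.

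The remaining resource is memory. The tree mechanism stores $\Theta(\log T)$ noise values for every counter. This matters most where the primitive is used most: a sketch exists in order to be small, and a learned model may have billions of coordinates. We ask how much memory privacy requires, when the mechanism may encode its state in any way it likes.

\runin{The memory cost of privacy.}
Fix $\eps\in(0,1]$ and $\gamma>0$, let $\delta\ge0$ be small enough, and let $C\log^{3/2}T\le E\le T^{1/3}$ for a large enough constant $C$. Suppose that the mechanism can read the exact current counts for free. We prove that the least number of bits per counter with which it can achieve error $E$ is
\begin{equation}\label{eq:main}
\tfrac14\log_2(T/E^3)\pm\gamma\log_2T
\end{equation}
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). This covers the whole range of interest. Under pure privacy, error $o(\log^{3/2}T)$ is impossible with any amount of memory~\cite{HL}, while error about $T^{1/3}$ is obtained by occasionally releasing the counts with independent noise. If the mechanism must also store the counts and $E=T^{o(1)}$, the answer is $(\frac54\pm\gamma)\log_2T$ bits per counter. So privacy enlarges a counter by one quarter. The bounds hold for every $k\ge1$, which shows that sharing noise between counters does not help.

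\runin{Sketches with constant overhead.}
The mechanism attaining~\eqref{eq:main} is not designed for speed. Our second mechanism gives up the constant $\frac14$ and is fast (Theorem~\ref{thm:fast}):
\begin{itemize}
\item It has exactly the output distribution of the Gaussian binary tree mechanism. With high probability it answers every query in constant time and uses $O(1)$ words per counter.
\item A variant is $\eps$-differentially private, has asymptotically optimal error, and has the same time and space bounds.
\end{itemize}

\subsection{Related Work}

\noindent{\bf Error of continual counting.}
For fixed $\eps$, the Laplace tree mechanism~\cite{DNPR,CSS} has root mean squared error $O(\log^{3/2}T)$ and maximum error $O(\log^2T)$. Bairaktari, Dahl and Larsen~\cite{BDL} and, concurrently, Harrison and Leeman~\cite{HL} proved that the latter is optimal under pure privacy, and~\cite{HL} proves the same for the former. For small constant $\delta$ the optimal root mean squared error is $\Theta(\log T)$~\cite{HUU}. These bounds place no restriction on memory.

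\runin{Time and space of noise generation.}
Andersson and Pagh~\cite{AP} generate noise in constant amortized time from $O(\log T)$ stored values. Dvijotham et al.~\cite{DMPST} come within an additive $o(1)$ of the best Toeplitz factorization with $O(\log^2T)$ values, and within a factor $1+o(1)$ of the best factorization with $\tilde O(\log T)$ values. They also give numerical lower bounds for linear recurrences with few buffers. This line of work counts a real number as one unit of memory. Packing integer-valued noise reduces the tree mechanism to $O(\log T\log\log T)$ bits, which is still a growing number of words. Private sketches under continual observation were studied in~\cite{EMMMVZ,Holland,PS}, in each case with a $\Theta(\log T)$ factor in space. The closest work is~\cite{PS}, whose use of Brownian bridges along the active path we build on. Figure~\ref{fig:overview} compares the bounds.

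\begin{figure}[t]
\centering\small
\begin{tabular}{l|c|c|c|c}
{\bf Reference}&{\bf Privacy}&{\bf Error}&{\bf Query time}&{\bf Space per counter}\\\hline\hline
\cite{DNPR,CSS}&$\eps$-DP&$O(\log^{3/2}T)$&$O(\log T)$&$O(\log T)$ words\\\hline
\cite{PS}&$\rho$-zCDP&$O(\log T)$&$O(1)$&$O(\log T)$ words\\\hline
Theorem~\ref{thm:fast}&$\rho$-zCDP&$O(\log T)$&$O(1)$&$O(1)$ words\\
Theorem~\ref{thm:fast}&$\eps$-DP&$O(\log^{3/2}T)$&$O(1)$&$O(1)$ words\\\hline
Theorem~\ref{thm:upper}&$\eps$-DP&$O(\log^{3/2}T)$&not bounded&$\le(\frac54+\gamma)\log_2T$ bits\\\hline
Theorem~\ref{thm:lower}&$(\eps,\delta)$-DP&$T^{o(1)}$&any&$\ge(\frac54-\gamma)\log_2T$ bits\\\hline
\end{tabular}
\caption{Root mean squared error, time and total space for fixed privacy parameters and $k\le T^{O(1)}$. A word has $\Theta(\log T)$ bits. The time and space bounds of Theorem~\ref{thm:fast} hold with high probability.}
\label{fig:overview}
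\end{figure}

\runin{Memory lower bounds for private algorithms.}
Dinur et al.~\cite{DSWZ} separate private from non-private space for a specially constructed problem, under cryptographic assumptions. Epasto, Lyu and Manurangsi~\cite{ELM} give unconditional separations for user-level privacy, where the obstacle is remembering which users have been too active. Neither applies to counting. We know of no earlier lower bound for general counting mechanisms beyond the space taken by the counts. Our bound concerns information-theoretic privacy: under computational privacy, noise can be regenerated from a short seed.

\subsection{Definitions}

\noindent{\bf Problem and notation.}
We write $[n]=\{1,\dots,n\}$ and $\log^+_2y=\max(0,\log_2y)$. The input is a stream $x^{(1)},\dots,x^{(T)}\in\{0,1\}^k$, and the counts are $A^{(t)}=\sum_{u\le t}x^{(u)}$. After reading $x^{(t)}$ the mechanism outputs $\tilde A^{(t)}$. It has \emph{error $E$} if $\E(\tilde A^{(t)}_i-A^{(t)}_i)^2\le E^2$ for every input and all $t,i$. It is \emph{$(\eps,\delta)$-DP} if, for any two streams differing in one bit, every event of the output sequence has probabilities $P,P'$ with $P\le e^\eps P'+\delta$. We write $\eps$-DP when $\delta=0$. For $\rho$-zCDP see~\cite{BS}. The vector $e_a$ has entries $0$ before position $a$ and entries $1$ from position $a$ on.

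\runin{Space.}
After step $t$ the mechanism keeps a state $M_t$, a string from a prefix-free set. It computes $\tilde A^{(t)}$ and $M_t$ from $t$, $M_{t-1}$, $x^{(t)}$ and fresh randomness, by an arbitrary rule. Thus the clock is free. A \emph{count-aided} mechanism may also read $A^{(t)}$. The \emph{space} is the maximum over inputs and times of the expected length of $M_t$. Under any input distribution, the entropy of $M_t$ in bits is at most the space.

\runin{Machine model.}
Running times appear only in Section~\ref{sec:fast}. As in~\cite{PS} we use a Word RAM with constant-time rank and select on words, augmented with real numbers. We allow $O(1)$ real scratch registers in total, with unit-cost arithmetic, square roots, logarithms, rounding, and sampling of Gaussian, exponential and uniform variables. No real number is kept between operations.

\subsection{Technical Overview}

\noindent{\bf Lower bound (Section~\ref{sec:lower}).}
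Consider an observer who sees the outputs, and also the true counts perturbed by independent Gaussians of variance $1/s\gg E^2$. By accuracy, the observer knows each count up to about $E$. We show that by privacy, for most $s$, the outputs are of almost no help in estimating the sum of the counts over a window of length about $1/s$. The observer's errors at different times must therefore be strongly correlated. Any correlation between two times passes through the state at their midpoint. The I-MMSE identity~\cite{GSV} turns these correlations into bits, and the contributions of different scales $s$ add up.

The quantity bounded is a form of Wyner's common information~\cite{Wyner} between past and future. The pairing of times around a midpoint is inspired by the bound on a transfer function by twice the sum of its Hankel singular values~\cite{Glover}.

\runin{Tools (Section~\ref{sec:tools}).}
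Simply rounding the stored noise to a coarse grid would expose the grid, and with it the low-order digits of the counts. Instead we store a random dyadic cube in which the noise is exactly uniform, and draw the remaining digits when they are needed. This follows the ideas of Knuth and Yao~\cite{KY} and Li and El Gamal~\cite{LE}, combined with slice sampling~\cite{Neal}. To get pure privacy we add very rare jumps to Gaussian noise. Mixing in a rare heavy-tailed component for this purpose is a familiar device; see, e.g.,~\cite{BV}.

\runin{Matching mechanism (Section~\ref{sec:upper}).}
A random walk that restarts every $\tau$ steps has range about $\sqrt\tau$, yet it hides a unit shift for $\tau^2$ steps. So $\frac12\log_2\tau$ bits buy a factor $\tau^2$ in the time horizon, which is the source of the constant $\frac14$. A Poisson summation argument, as in the smoothing lemma of~\cite{MR}, lets us run the walk on a coarse lattice without changing the law of the noise.

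\runin{Fast mechanism (Section~\ref{sec:fast}).}
We arrange the bridges of~\cite{PS} so that every stored value is read at most once. Its low-order digits can then be deferred, and a bridge spanning $g$ levels typically takes $O(g)$ bits.

\section{Space Lower Bound for Continual Counting}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $\eps,\gamma>0$ there are $\delta>0$ and $T_0$ such that the following holds whenever $T\ge T_0$, $k\ge1$ and $1\le E\le T^{1/3}$. Every count-aided $(\eps,\delta)$-DP mechanism with error $E$ has space at least
\[
k\bigl(\tfrac14\log_2(T/E^3)-\gamma\log_2T\bigr).
\]
If the mechanism does not read the counts, this bound increases by $k\log_2(T/E)$.
\end{theorem}

Entropies in this section are in nats, and $O(\cdot)$ hides absolute constants.

\runin{Input distribution.}
Let $R=\lceil\ln T\rceil$, $B=\lceil\max(E,\ln T)\rceil$ and $n=\lfloor T/(2RB)\rfloor$. The stream consists of segment $0$, of length $\lfloor T/2\rfloor$, then segments $1,\dots,nR$, of length $B$ each, and then zeros. In segment $u$, coordinate $i$ receives $X_{u,i}$ ones followed by zeros. The $X_{u,i}$ are independent, each uniform between $0$ and the length of its segment.

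Let $C_u=X_0+\dots+X_u$, let $M_{(u)}$ be the state at the end of segment $u$, and let $K_u=(M_{(u)},C_u)$. For $j\in[n]$ put $S_j=C_{jR}$. Let $Y_j$ be the output at the end of segment $jR$, rounded to the nearest point of $\{0,\dots,T\}^k$. Then
\begin{equation}\label{eq:acc}
\E\|S_j-Y_j\|^2\le4kB^2 .
\end{equation}
We view $S$ and $Y$ as vectors in $\R^{n\times k}$. Different segments are independent. Hence, for $jR\le u<(j+1)R$,
\begin{equation}\label{eq:markov}
(S_{\le j},Y_{\le j})\text{ and }(S_{>j},Y_{>j})\text{ are independent given }K_u .
\end{equation}

\runin{The observer.}
For $s>0$ let $O=S+W$, where $W$ is an independent vector of $\N(0,1/s)$ entries. We suppress the dependence on $s$ when it is clear. Define
\[
\hat S=\E[S\mid Y,O],\qquad \Gamma_s(a,b)=\E\ip{S_a-\hat S_a}{S_b-\hat S_b}\quad(a,b\in[n]).
\]
By~\eqref{eq:acc}, $\Gamma_s(a,a)\le4kB^2$. We will bound $\sum_{a<b}|\Gamma_s(a,b)|$ from above using memory and from below using privacy.

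\subsection{Correlations Require Memory}

We use the following result of Guo, Shamai and Verd\'u~\cite{GSV}. If $V$ is a random vector with finitely many values and $V_s$ is $V$ plus independent $\N(0,1/s)$ entries, then $H(V)=\frac12\int_0^\infty\E\|V-\E[V\mid V_s]\|^2\,ds$. For discrete $Y$ and $K$, apply this conditionally on $Y$ and on $(Y,K)$, and subtract. This gives
\begin{equation}\label{eq:immse}
\int_0^\infty\E\bigl\|\E[V\mid Y,V_s,K]-\E[V\mid Y,V_s]\bigr\|^2\,ds=2\,I(V;K\mid Y).
\end{equation}

\begin{lemma}\label{lem:reflect}
For each $j\in[n-1]$ choose $u_j$ with $jR\le u_j<(j+1)R$. Then
\[
\int_0^\infty\sum_{a<b}|\Gamma_s(a,b)|\,ds\le2\sum_{j=1}^{n-1}I(S;K_{u_j}\mid Y).
\]
\end{lemma}

\begin{proof}
Let $D^j=\E[S\mid Y,O,K_{u_j}]-\hat S$. The noise in $O$ is independent across time. So by~\eqref{eq:markov}, $S_{\le j}$ and $S_{>j}$ are independent given $(Y,O,K_{u_j})$. For $a\le j<b$ the law of total covariance therefore gives
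\[
|\Gamma_s(a,b)|=|\E\ip{D^j_a}{D^j_b}|\le\tfrac12\bigl(\E\|D^j_a\|^2+\E\|D^j_b\|^2\bigr).
\]
Assign the pair $a<b$ to $j=\lfloor(a+b)/2\rfloor$, which satisfies $a\le j<b$. The pairs assigned to $j$ have $a+b\in\{2j,2j+1\}$, so each index occurs in at most two of them. Together they contribute at most $\E\|D^j\|^2$. Sum over $j$ and apply~\eqref{eq:immse}.
\end{proof}

\subsection{Privacy Forces Correlations}

Let $e_{a,i}\in\R^{n\times k}$ equal $e_a$ in coordinate $i$ and zero elsewhere, with $e_{n+1,i}=0$. Define the function
\[
\hat W(y,o)=o-\E[S\mid Y=y,O=o],
\]
so that $\hat W(Y,O)=\E[W\mid Y,O]$. Put $\delta'=\delta+1/(B+1)$. The next lemma says that at most scales $\hat W$ hardly changes when $O$ is shifted by $e_{a,i}$.

\begin{lemma}\label{lem:shift}
For all $a\in[n]$, $i\in[k]$ and $s>0$ there is an event $\mathcal G$ of probability at least $1-2\delta'$ such that
\[
\beta_{a,i}(s):=s\,\E\bigl[\mathbf 1_{\mathcal G}\,\|\hat W(Y,O+e_{a,i})-\hat W(Y,O)\|^2\bigr]
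\quad\text{satisfies}\quad
\int_0^\infty\beta_{a,i}(s)\,\frac{ds}s\le9e^\eps .
\]
\end{lemma}

\begin{proof}
Write $e=e_{a,i}$. Except with probability $1/(B+1)$ we can increase $X_{aR,i}$ by one. This changes one input bit and adds $e$ to $S$, and it is an injective map between equally likely inputs. By privacy, every set $\mathcal A$ thus satisfies
\[
\Pr[(Y,S)\in\mathcal A]\le e^\eps\Pr[(Y,S-e)\in\mathcal A]+\delta' .
\]
The same holds with $O$ in place of $S$. Let $p(y,o)$ be the density of $(Y,O)$, and let $q(y,o)=p(y,o+e)$ be the density of $(Y,O-e)$. Let $\mathcal G$ be the event that $q\ge p/(2e^\eps)$ at $(Y,O)$. The inequality gives $\Pr[\mathcal G^c]\le\frac12\Pr[\mathcal G^c]+\delta'$, so $\Pr[\mathcal G^c]\le2\delta'$.

Apply~\eqref{eq:immse} with $K$ an independent fair bit and $V=S-Ke$. Given $Y=y$ and $V_s=o$, the posterior probabilities of $K=0$ and $K=1$ are proportional to $p$ and $q$. The corresponding conditional means of $V$ are $o-\hat W(y,o)$ and $o-\hat W(y,o+e)$. The density of $(Y,V_s)$ is $(p+q)/2$. Hence
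\[
\int_0^\infty\E\Bigl[\frac{q}{2(p+q)}\,\|\hat W(Y,O+e)-\hat W(Y,O)\|^2\Bigr]ds\le2\ln2,
\]
where $p$ and $q$ are evaluated at $(Y,O)$. On $\mathcal G$ we have $q/(p+q)\ge1/(3e^\eps)$, and $12\ln2<9$.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $0<\eta\le\frac12$ and $\delta'\le\eta^4$. Outside a set of measure at most $9e^\eps\eta^{-4}$ with respect to $ds/s$, every $s\in[1/n,\eta^2/B^2]$ satisfies
\[
\sum_{a<b}|\Gamma_s(a,b)|\ge\bigl(1-O(\eta^{2/3})\bigr)\frac{nk}{2s}.
\]
\end{lemma}

\begin{proof}
Exclude those $s$ for which the average of $\beta_{a,i}(s)$ over $a\in[n]$ and $i\in[k]$ exceeds $\eta^4$. By Lemma~\ref{lem:shift} and Markov's inequality, they have the stated measure. Fix any other $s$ in the interval, and set $L=\lceil\eta^2/s\rceil$ and $\theta=\sqrt{sL}$. Then $\eta\le\theta\le\sqrt2\,\eta<1$ and $n-L+1\ge(1-\eta^2)n$.

\emph{One window.} Fix $i\in[k]$ and $a\in[n-L+1]$. Let $b=a+L$ and $v=e_{a,i}-e_{b,i}$, so that $\|v\|^2=L$. Put
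\[
G=\sqrt{s/L}\,\ip Wv\sim\N(0,1),\qquad g(y,o)=\sqrt{s/L}\,\ip{\hat W(y,o)}v .
\]
Let $\bar g$ be $g$ clipped to $[-1,1]$. Functions written without arguments are evaluated at $(Y,O)$. Since $g=\E[G\mid Y,O]$ and $S-\hat S=\hat W-W$,
\begin{equation}\label{eq:window}
\E\ip{S-\hat S}v^2=\frac Ls\,(1-\E g^2).
\end{equation}
We show that $\E g^2$ is small. For $c\in\{a,b\}$ let $d_c=\bar g(Y,O+e_{c,i})-\bar g(Y,O)$. Then
\[
|d_c|\le\min\bigl(2,\ \sqrt s\,\|\hat W(Y,O+e_{c,i})-\hat W(Y,O)\|\bigr),
\]
so $\E d_c^2\le8\delta'+\beta_{c,i}(s)$, where $\beta_{n+1,i}=0$.

Shifting $W$ by $v$ multiplies its density by $\Lambda=e^{\theta G-\theta^2/2}$. As $e_{a,i}=e_{b,i}+v$, we get $\E\,\bar g(Y,O+e_{a,i})=\E[\bar g(Y,O+e_{b,i})\Lambda]$. Equivalently,
\[
\E[\bar g\,(\Lambda-1)]=\E d_a-\E[d_b\Lambda].
\]
Now $\E\Lambda^2=e^{\theta^2}\le4$ and $\E(\Lambda-1-\theta G)^2=e^{\theta^2}-1-\theta^2\le\theta^4$. By Cauchy--Schwarz,
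\[
\E[\bar gg]=\E[\bar gG]\le\theta+\frac{(\E d_a^2)^{1/2}+2(\E d_b^2)^{1/2}}\theta .
\]
For every $\lambda\ge1$ we have $g^2\le\lambda\bar gg+g^4/\lambda^2$ pointwise, and $\E g^4\le\E G^4=3$. Taking $\lambda=\eta^{-1/3}$ gives $\E g^2\le\eta^{-1/3}\E[\bar gg]+3\eta^{2/3}$.

\emph{All windows.} There are at least $nk/2$ pairs $(a,i)$. So the averages of $\E d_a^2$ and of $\E d_b^2$ over them are at most $10\eta^4$. The average of $\E[\bar gg]$ is then $O(\eta)$, and that of $\E g^2$ is $O(\eta^{2/3})$. Now sum~\eqref{eq:window} over all $(a,i)$. Each pair of times lies in at most $L$ windows, so
\[
L\sum_a\Gamma_s(a,a)+2L\sum_{a<b}|\Gamma_s(a,b)|\ge nk\,\frac Ls\,\bigl(1-O(\eta^{2/3})\bigr).
\]
The lemma follows because $\Gamma_s(a,a)\le4kB^2\le4k\eta^2/s$.
\end{proof}

\subsection{Separating the State from the Counts}

The two bounds show that $K_u=(M_{(u)},C_u)$ carries much information about $S$. It remains to see that little of it comes from $C_u$. This is the reason for placing $R$ segments between consecutive observed times. Let $\mathcal U=\{R,\dots,nR-1\}$.

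For $u\in\mathcal U$ and $j=\lfloor u/R\rfloor$, the integer vector $C_u-Y_{j+1}$ has second moment $O(kR^2B^2)$. The maximum entropy bound for a given second moment gives
\begin{equation}\label{eq:maxent}
H(C_u\mid Y_{j+1})\le k\ln(RB)+O(k).
\end{equation}

\begin{lemma}\label{lem:counts}
The average of $I(S;C_u\mid Y)$ over $u\in\mathcal U$ is at most $k\ln R+O(k)$.
\end{lemma}

\begin{proof}
The vectors $(C_u)_{u\in\mathcal U}$ and $S$ together determine $X_{R+1},\dots,X_{nR}$. Therefore
\[
\sum_{u\in\mathcal U}H(C_u\mid S,Y)\ge H(X_{R+1},\dots,X_{nR})-H(S,Y)\ge|\mathcal U|\,k\ln B-2nk\ln(T+1).
\]
Since $|\mathcal U|=(n-1)R$, the average of $H(C_u\mid S,Y)$ is at least $k\ln B-O(k)$. Subtract this from the bound on $H(C_u\mid Y)$ given by~\eqref{eq:maxent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\eta$ small in terms of $\gamma$, set $\delta=\eta^4/2$, and let $T$ be large enough that $\delta'\le\eta^4$. Average Lemma~\ref{lem:reflect} over the $R$ choices $u_j=jR+r$ with $0\le r<R$, and insert Lemma~\ref{lem:corr}. The average of $I(S;K_u\mid Y)$ over $\mathcal U$ is then at least
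\[
\frac k4\bigl(1-O(\eta^{2/3})\bigr)\Bigl(\ln\frac{\eta^2n}{B^2}-9e^\eps\eta^{-4}\Bigr).
\]
Here $\ln(n/B^2)=\ln(T/E^3)-O(\ln\ln T)$. By the chain rule,
\[
H(M_{(u)}\mid Y)\ge I(S;M_{(u)}\mid Y,C_u)=I(S;K_u\mid Y)-I(S;C_u\mid Y).
\]
So by Lemma~\ref{lem:counts}, for small $\eta$ and large $T$, some $u\in\mathcal U$ has
\[
H(M_{(u)}\mid Y)\ge k\bigl(\tfrac14\ln(T/E^3)-\tfrac\gamma2\ln T\bigr).
\]
This proves the first claim.

If the mechanism does not read the counts, then $C_u\to M_{(u)}\to Y_{j+1}$ is a Markov chain for $j=\lfloor u/R\rfloor$. Using $H(C_u)\ge H(X_0)\ge k\ln(T/2)$ and~\eqref{eq:maxent},
\[
I(M_{(u)};Y)\ge I(C_u;Y_{j+1})\ge k\ln(T/E)-O(k\ln\ln T).
\]
The second claim follows from $H(M_{(u)})=H(M_{(u)}\mid Y)+I(M_{(u)};Y)$.
\end{proof}

\section{Deferred Digits and Rare Jumps}\label{sec:tools}

Both of our mechanisms use the next two lemmas. A \emph{dyadic cube} of \emph{depth} $j\ge0$ is a product of intervals $[m2^{-j},(m+1)2^{-j})$ with $m\in\Z$.

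\begin{lemma}\label{lem:defer}
Let $\psi:\R^d\to(-\infty,1]$ be $1$-Lipschitz for the $\ell_\infty$ norm, and let $z$ be uniform on the bounded nonempty set $\Omega=\{\psi>0\}$. With $O(1)$ evaluations of $\psi$ one can find a dyadic cube $Q\ni z$ of depth at most $\log_2(3/\psi(z))$ such that, given $Q$, the point $z$ is uniform in $Q$.
\end{lemma}

\begin{proof}
Call a dyadic cube of side $\ell$ \emph{admissible} if $\psi\ge\ell$ at its center. Admissible cubes lie in $\Omega$. A cube containing $z$ is admissible if $\ell\le2\psi(z)/3$, and it is not admissible if $\ell>2\psi(z)$. Hence the maximal admissible cubes partition $\Omega$. Let $Q$ be the one containing $z$. Its side lies in $(\psi(z)/3,2\psi(z)]$, which leaves at most three candidates.
\end{proof}

\begin{lemma}\label{lem:jumps}
Let $\eps\in(0,1]$, $\kappa\in(0,1)$ and $\varsigma^2\ge16\eps^{-2}\ln(48/(\kappa\eps^2))$. Let $N=F(z,\omega)\in\R^n$, where $z$ is a standard Gaussian vector and $\omega$ is independent of $z$. Suppose that for each $a\in[n]$ there is a vector $v_a$ with $\|v_a\|\le1/\varsigma$ and
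\[
F(z+v_a,\omega)=F(z,\omega)+e_a\quad\text{for all }z,\omega .
\]
Let $J_1,\dots,J_n$ be independent. Each is $0$ with probability $1-\kappa$, and is otherwise drawn from $\lambda(j)\propto e^{-\eps|j|/4}$ on $\Z$. Then translating $N+\sum_bJ_be_b$ by $\pm e_a$ changes the probability of any event by a factor of at most $e^\eps$.
\end{lemma}

Adding this noise to the counts of a stream is therefore $\eps$-DP. The proof is a one-dimensional calculation, given in Appendix~\ref{app:jumps}.

\section{A Matching Mechanism with Optimal Error}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For all $\eps\in(0,1]$ and $\gamma>0$ there are $C$ and $T_0$ such that the following holds whenever $T\ge T_0$, $k\ge1$ and $C\log^{3/2}T\le E\le T$. There is a count-aided $\eps$-DP mechanism with error $E$ and space at most
\[
k\bigl(\tfrac14\log_2^+(T/E^3)+\gamma\log_2T\bigr).
\]
Storing the counts as well takes another $k\lceil\log_2(T+1)\rceil$ bits.
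\end{theorem}

We treat the counters independently, so let $k=1$. We use Golomb codes: an integer with expected absolute value at most $m$, where $m\ge1$, has a prefix-free encoding of expected length $\log_2m+O(1)$.

\runin{One node.}
Fix a large integer $\tau$, and call $j\in[\tau^2]$ a \emph{restart} if $j\equiv1\pmod\tau$. A node with value $P\in\R$ has $\tau^2$ children. Their values $P_j$ are defined as follows, with all noise terms independent:
\begin{gather*}
U_0=P+\N(0,1),\qquad
U_j=\begin{cases}U_0+\N(0,\tau)&\text{if $j$ is a restart,}\\U_{j-1}+\N(0,1)&\text{otherwise,}\end{cases}\\
V_j=U_j+\N(0,1),\qquad P_j=V_j+\mathrm{Unif}(-1,1).
\end{gather*}

\begin{lemma}\label{lem:node}
For every $P$, the values $P_1,\dots,P_{\tau^2}$ can be generated one at a time with exactly this joint law, using $P$ only at initialization. The state after generating $P_j$ determines $\lfloor P_j\rfloor$. Given $j$ and $\lfloor P\rfloor$, it has a prefix-free encoding of expected length $\frac12\log_2\tau+O(\log\log\tau)$.
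\end{lemma}

\begin{proof}
Let $d=\tau^2+1$. Write $p(u,v)$ for the density of $(U,V)$ and $p(v)$ for that of $V$. Given $V=v$, the vector $U$ is Gaussian, and its inverse covariance has the quadratic form
\[
u_0^2+\sum_{j\text{ restart}}\frac{(u_j-u_0)^2}\tau+\sum_{j\text{ not a restart}}(u_j-u_{j-1})^2+\sum_{j\ge1}u_j^2\ \le\ 5\|u\|^2 .
\]
Its covariance is thus at least $I/5$. For $\Delta>0$ let $q(v)=\Delta^d\sum_{u\in\Delta\Z^d}p(u,v)$. Poisson summation gives, for every $v$,
\[
\Bigl|\frac{q(v)}{p(v)}-1\Bigr|\le\sum_{\xi\in\Z^d\setminus\{0\}}e^{-2\pi^2\|\xi\|^2/(5\Delta^2)} .
\]
Choose an integer $1/\Delta=O(\sqrt{\log\tau})$ so that the right-hand side is at most $\zeta=\tau^{-3}$. The normalized density $\bar q=q/\int q$ then satisfies $(1-2\zeta)\bar q\le p$. So
\[
p=(1-2\zeta)\,\bar q+2\zeta\,\bar r
\]
for some density $\bar r\le p/(2\zeta)$. At initialization we pick one of the two components and store this choice in one bit.

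\emph{Component $\bar q$.} This is the law of $V$ when the Gaussians defining $U$ are replaced by discrete Gaussians on $\Delta\Z$, with $U_0$ centered at $P$. We generate $U_j$, $V_j$ and $P_j$ in order, which requires remembering only $U_0$ and the latest $U_j$. We store $U_0-\lfloor P\rfloor$, $U_j-U_0$ and $\lfloor P_j\rfloor-U_j$. These are multiples of $\Delta$ with expected absolute values $O(1)$, $O(\sqrt\tau)$ and $O(1)$. They take $\frac12\log_2\tau+3\log_2(1/\Delta)+O(1)$ bits in expectation.

\emph{Component $\bar r$.} We sample $V$ from $\bar r$ and then all the $P_j$. Applying Lemma~\ref{lem:defer} with $\psi(z)=1-|z-V_j|$, we replace each $P_j$ by a dyadic interval of expected depth $O(1)$. We store only the intervals, and draw $P_j$ uniformly from its interval when it is requested. This preserves the joint law. Since $\bar r\le p/(2\zeta)$, we have $\E|V_j-P|\le\tau^{O(1)}$. So the intervals take $O(\tau^2\log\tau)$ bits in expectation. This case has probability $2\tau^{-3}$ and contributes $O(1)$.
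\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\kappa=T^{-2}$, and let $\varsigma^2=O(\eps^{-2}\log T)$ be the least value allowed by Lemma~\ref{lem:jumps}. Set
\[
\sigma^2=3\lceil\log_2T\rceil\varsigma^2,\qquad B=\lfloor E/4\rfloor,\qquad r=\lfloor E^2/(16\sigma^2)\rfloor .
\]
For large $C$ we have $r\ge1$. Take a tree of the nodes described above, with root value $0$. Its height is the least $D\ge1$ with $\tau^{2D}\ge T/(Br)$. Let $P^{(\ell)}$ be the value of the $\ell$th leaf. At time $jB$ the mechanism computes
\[
A^{(jB)}+\bigl\lfloor\sigma P^{(\lceil j/r\rceil)}\bigr\rfloor+\sigma\sqrt r\,Z_j+\sum_{a\le j}J_a ,
\]
where the $Z_j$ are fresh standard Gaussians and the $J_a$ are the jumps of Lemma~\ref{lem:jumps}. It rounds this number to the nearest multiple of $B$ and outputs the result until time $(j+1)B$. Before time $B$ it outputs $0$.

\emph{Privacy.} Changing one bit changes $(A^{(jB)})_j$ by some $\pm e_a$ or not at all. We construct the vector $v_a$ of Lemma~\ref{lem:jumps}, taking the uniform variables as $\omega$. For the at most $r$ indices $j\ge a$ that use the same leaf as $a$, we increase $Z_j$ by $1/(\sigma\sqrt r)$. This has squared norm at most $1/\sigma^2$.

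It remains to increase the values of all later leaves by $1/\sigma$. These leaves form a disjoint union of at most $D$ sets, each consisting of the leaves below the children $j\ge j_0$ of one node. For one such set, add $1/\sigma$ to the noise term defining $U_{j_0}$ and to that of every later restart. At most $\tau$ of these terms have variance $\tau$, and at most one has variance $1$. In standardized coordinates the squared norm is at most $2/\sigma^2$. In total $\|v_a\|^2\le(2D+1)/\sigma^2\le1/\varsigma^2$, so the mechanism is $\eps$-DP.

\emph{Error.} Holding and rounding the output contribute at most $3B/2\le3E/8$. The term $\sigma\sqrt r\,Z_j$ has standard deviation at most $E/4$. The other noise terms have root mean square $O(\sigma\sqrt{D\tau})=O(\sqrt\tau\,\eps^{-1}\log^{3/2}T)$, which is at most $E/4$ for large $C$.

\emph{Space.} We keep the state of Lemma~\ref{lem:node} for each of the $D$ ancestors of the current leaf. Whenever a child's value is generated, it is used in the same time step to initialize that child and is then discarded. The states can be decoded from the root down, since each supplies the integer part needed by the next. We also store three integers:
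\begin{itemize}
\item the rounded leaf value $\lfloor\sigma P^{(\ell)}\rfloor$, relative to $\lfloor\sigma\lfloor P^{(\ell)}\rfloor\rfloor$;
\item the sum of the jumps so far;
\item the current output divided by $B$, relative to $\lfloor A^{(t)}/B\rfloor$.
\end{itemize}
For fixed $\eps$ these take $O(\log\log T)$ bits in expectation. Since $Br=\Omega(E^3/\sigma^2)$, the space is at most
\[
\Bigl(1+\frac{\log_2^+(T/E^3)+O(\log\log T)}{2\log_2\tau}\Bigr)\bigl(\tfrac12\log_2\tau+O(\log\log\tau)\bigr)+O(\log\log T).
\]
Choosing $\tau$ large in terms of $\gamma$, and then $T_0$ large, gives the theorem.
\end{proof}

\section{A Fast Mechanism in a Constant Number of Words}\label{sec:fast}

Let $T=2^h$ with $h\ge1$. The Gaussian binary tree mechanism gives each node of a complete binary tree with $T$ leaves an independent $\N(0,\sigma^2)$ variable. Its noise at time $t$ is the sum of the variables on the path to leaf $t$. For updates of $\ell_2$ norm at most $1$, it is $\rho$-zCDP when $\sigma^2=(h+2)/(8\rho)$~\cite{PS}.

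In this section updates are arbitrary integer vectors. A \emph{query} asks for one counter at the current time, and time may advance by any amount between queries.

\begin{theorem}\label{thm:fast}
Let $\beta\in(0,\frac12)$ and $\Lambda=\log_2(kT/\beta)$. Assume that the word size $w$ is at least $\Lambda$ and that $\sigma\le2^{O(w)}$.
\begin{enumerate}
\item There is a data structure that answers adaptively chosen queries with the noise of $k$ independent Gaussian binary tree mechanisms, rounded to multiples of $2^{-w}$, with exactly the correct joint distribution. With probability at least $1-\beta$ it occupies $O(k)$ words at all times and answers every query in $O(1)$ time.
\item For $\eps\in[1/T,1]$ there is a variant with the same time and space bounds that is $\eps$-DP for updates of $\ell_1$ norm at most $1$. It has error $O(\sqrt\Lambda\,\log T/\eps)$. With probability at least $1-\beta$, all its errors are $O(\Lambda\log T/\eps)$.
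\end{enumerate}
\end{theorem}

When $k/\beta\le T^{O(1)}$ and $\eps\ge T^{-1/2}$, the errors in part~2 are $O(\log^{3/2}T/\eps)$ and $O(\log^2T/\eps)$, matching the lower bounds of~\cite{HL}. On the event of probability $\beta$ the structure simply uses more time and space, so privacy always holds.

We describe one counter. Give every edge of the tree length $1$, and add an edge of length $1$ above the root. The root is then at depth $1$, the branching nodes are at depths $1,\dots,h$, and the leaves are at depth $h+1$. Let $X$ be Brownian motion on this metric tree, started from $0$ at the top. The noise at time $t$ is $\sigma$ times the value of $X$ at leaf $t$. The \emph{active path} leads to the leaf queried last.

\runin{Records.}
The state contains disjoint integer intervals $[a,c]\subseteq[1,h]$, called \emph{records}. They cover every depth at which the active path turns left. A record of length $g=c-a+1$ has four points on the active path, at depths
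\[
p_0=a-\tfrac12+\tfrac1{2(g+2)},\qquad p_1=a-\tfrac12+\tfrac1{2(g+1)},\qquad p_2=c,\qquad p_3=c+\tfrac12 .
\]
The ranges $[p_0,p_3]$ of different records are disjoint, and each gap $d_i=p_i-p_{i-1}$ is $\Omega(g^{-2})$.

We first describe a version that stores the real pair $(X(p_1),X(p_2))$ for each record. Its invariant is that, given everything sampled so far, the following are independent: $X$ on each range $[p_1,p_2]$, which is a Brownian bridge between the stored values, and the increments of $X$ on the subtrees to the right of the active path, which are unconditioned.

\runin{Answering a query.}
The first query creates the record $[1,h]$ and samples $X$ at its four points and at the leaf. A repeated query at the same time returns the stored previous answer. Otherwise, let $m$ be the depth at which the new path leaves the active path. The active path turns left there, so $m$ lies in a record $[a,c]$. We proceed as follows.
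\begin{enumerate}
\item Sample $X(m)$ from the bridge of $[a,c]$. If $m>a$, create the record $[a,m-1]$ and sample $X$ at its four points from the same bridge.
\item Sample $X$ at the new leaf by adding independent increments to $X(m)$. If $m<h$, create the record $[m+1,h]$ and include its four points in this sampling.
\item Delete $[a,c]$ and all deeper old records, and return $\sigma$ times the leaf value, rounded.
\end{enumerate}
Step~1 is possible because $[a,m-1]$ is shorter than $[a,c]$, so its point $p_0$ is at least as deep as the point $p_1$ of $[a,c]$. This is the purpose of letting the top points depend on $g$. Each step draws $O(1)$ Gaussians from their exact conditional law, and the invariant is preserved.

\runin{Compressing a record.}
When a record is created we know $x_i=X(p_i)$ for $i=0,1,2,3$. For $i=1,2,3$, draw independent standard exponentials $\mathcal E_i$ and set
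\[
z_i=x_i-x_{i-1},\qquad r_i=\sqrt{z_i^2+2d_i\mathcal E_i}.
\]
If $z_i\sim\N(0,d_i)$, the joint density of $(z_i,r_i)$ is proportional to $r_ie^{-r_i^2/(2d_i)}\mathbf 1[|z_i|<r_i]$, which is constant in $z_i$ on its support. Condition on $x_0$, $x_3$, the $r_i$, the previous state, and the other values sampled in this query. No other sampled point lies strictly between $p_0$ and $p_3$. So the pair $(x_1,x_2)$ is uniform on the set where
\[
\psi(x_1,x_2)=\min\bigl\{1,\ \tfrac12\min_i\,(r_i-|x_i-x_{i-1}|)\bigr\}
\]
is positive. Lemma~\ref{lem:defer} yields, in constant time, a dyadic square $Q$ in which the pair is conditionally uniform. The data structure stores \emph{only $Q$}. It draws the pair uniformly from $Q$ if and when the record is used in step~1.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
\emph{Distribution.} Let version~I keep the real pairs and also compute the squares. Let version~II, in addition, immediately replace each new pair by a fresh uniform point of its square. By conditional uniformity, this replacement does not change the joint law of the answer, the new squares and the new pairs, given the previous state. So the two versions have the same transition probabilities. Under any query strategy they produce the same law of answers and squares. In version~II a pair is read at most once, so drawing it can be postponed until then. The result is our data structure.

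\emph{Encoding.} Two $h$-bit masks mark the starts and the ends of the records. List the two coordinates of every square in order along the active path. Let $n_1,n_2,\dots$ be their integer parts, and let $n_0=0$. We store the strings
\[
0^{(n_1-n_0)^+}1\,0^{(n_2-n_1)^+}1\cdots\qquad\text{and}\qquad0^{(n_0-n_1)^+}1\,0^{(n_1-n_2)^+}1\cdots,
\]
where $y^+=\max(y,0)$. Then $n_i$ is the difference between the positions of the $i$th one in the two strings. A square of depth $j$ contributes its $2j$ fractional digits and one padding bit to a further string, whose boundaries are marked in another mask. We also store the last query time and the last answer.

A query finds $m$ from the leading bit in which the two leaf labels differ. It reads one record, truncates the strings, and appends at most two records. If all strings have length $O(w)$, this takes $O(1)$ shifts, masks, ranks and selects.

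\emph{Length.} We may analyze version~I, and run it on a single sample of $X$. A possible record consists of an interval $[a,c]$ and a path down to depth $c+1$. Each is created at most once, so we can assign exponentials to all of them in advance.

Fix a leaf and a family of disjoint intervals. There are at most $2^h3^h$ such choices. The strings have total length $O(h+\Sigma_1+\Sigma_2)$, where $\Sigma_1$ is the sum of the depths of the squares, and $\Sigma_2$ is the sum of the absolute increments of $X$ between consecutive stored points, starting from the top. There are at most $2h$ such increments. They are independent, with total variance at most $h$, so $\E e^{\Sigma_2}\le2^{O(h)}$.

By the density above, $r_i-|z_i|$ is distributed as $\sqrt{d_i}$ times the product of a $\chi_3$ variable and an independent uniform variable on $[0,1]$. Hence $\E(r_i-|z_i|)^{-1/2}=O(d_i^{-1/4})$. The depth $j$ of a record of length $g$ therefore satisfies
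\[
2^{j/2}\le\sqrt{3/\psi},\qquad \E\sqrt{3/\psi}=O(\sqrt g)\le2^{O(g)},
\]
where $\psi$ is evaluated at the record's pair. These values of $\psi$ depend on disjoint ranges of the path, so they are independent, and $\E\,2^{\Sigma_1/2}\le2^{O(h)}$.

Apply Markov's inequality and a union bound over all choices and all $k$ counters. With probability at least $1-\beta/2$, every string that can ever arise has length $O(\Lambda)$, and every leaf value is $O(\Lambda)$ in absolute value. This proves part~1.

\emph{Pure privacy.} Apply Lemma~\ref{lem:jumps} with $\kappa=\beta/(2kT)$ and $\varsigma^2=O(\Lambda/\eps^2)$, and set $\sigma^2=h\varsigma^2$. Every suffix of the leaves is a disjoint union of at most $h$ subtrees. Adding $1$ to the variables at their roots gives a vector $v_a$ with $\|v_a\|^2\le h/\sigma^2=1/\varsigma^2$. Rounding commutes with adding integers, so it is post-processing.

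For each counter we store the sum of its past jumps and the time of its next jump. That time is drawn from a geometric distribution and capped at $T+1$. A query first processes all jumps up to the current time. With probability at least $1-\beta/2$ no counter ever jumps, so the time and space bounds are unchanged. The Gaussian noise has variance $(h+1)h\varsigma^2$, and the jumps add variance $O(1/\eps^2)$. The two error bounds follow, the second by a Gaussian tail bound and a union bound over counters and times.
\end{proof}

\subsection{Application to Linear Sketches}

Consider a linear sketch with integer counters, in which one update changes the counters by at most $\Delta_2$ in $\ell_2$ norm and at most $\Delta_1$ in $\ell_1$ norm. Attach the structure of Theorem~\ref{thm:fast} to each counter, and add the noise whenever the counter is read. Part~1, with $\sigma$ scaled by $\Delta_2$, gives $\rho$-zCDP under continual observation. Part~2, with $\eps/\Delta_1\ge1/T$ in place of $\eps$, gives $\eps$-DP. In both cases, with high probability, update time, query time and space are within a constant factor of those of the non-private sketch.

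In particular, this applies to both CountSketch applications in~\cite{PS}, since the noise has the same law up to rounding at precision $2^{-w}$. Their join size estimator with $t$ rows of width $b$ now takes $O(tb)$ words instead of $O(tb\log T)$. Their dynamic range counting structure shrinks by the same logarithmic factor.

The bound of $O(\log T)$ extra bits per counter is optimal for a general array of counters, even if each step updates only one of them. Indeed, $k$ such steps simulate one vector update, so Theorem~\ref{thm:lower} applies with horizon $\lfloor T/k\rfloor$. For $k\le T^{1-\Omega(1)}$ and polylogarithmic error, it gives $\Omega(\log T)$ bits per counter.

\section{Conclusion and Open Questions}

With the exact counts available, private continual counting needs $\frac14\log_2(T/E^3)$ bits per counter to leading order, down to a constant multiple of the optimal pure-privacy error. A constant number of words per counter also suffices for constant query time.

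Several questions remain. Our two mechanisms attain the constant $\frac14$ and constant time separately, and we do not know whether one mechanism can do both. When the counts must be stored and $E$ is polynomial in $T$, our bounds on the total space differ by about $\log_2E$ bits per counter. Finally, our error is optimal only up to a constant factor, which in Theorem~\ref{thm:upper} depends on $\gamma$. It would be interesting to know whether the best leading constant in the error can be reached with $O(\log T)$ bits.

\appendix
\section{Details for Section~\ref{sec:tools}}\label{app:jumps}

\begin{proof}[Proof of Lemma~\ref{lem:jumps}]
Fix $a$, and condition on $\omega$ and on $J_b$ for $b\ne a$. The noise is then $F(z+J_av_a,\omega)$ plus a constant. So it suffices to show that the density of $z+J_av_a$ changes by a factor of at most $e^\eps$ under translation by $\pm v_a$.

Let $\varsigma_a=1/\|v_a\|\ge\varsigma$. On any set $\{z_0+jv_a:j\in\Z\}$, this density is proportional to
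\[
f(j)=(1-\kappa)\,\phi(j)+\kappa\,(\phi*\lambda)(j),\qquad \phi(j)=e^{-(j-\mu)^2/(2\varsigma_a^2)},
\]
for some real $\mu$. Put $\eps_0=\eps/4$ and $u=\eps_0\varsigma_a^2$. By assumption $e^{\eps_0u}\ge3/(\kappa\eps_0^2)$, and in particular $u\ge1$. Let $j'=j\pm1$ and $y=|j-\mu|$. We always have $(\phi*\lambda)(j')\le e^{\eps_0}(\phi*\lambda)(j)$.

If $y\le4u$, then $\phi(j')\le e^{y/\varsigma_a^2}\phi(j)\le e^\eps\phi(j)$, and so $f(j')\le e^\eps f(j)$.

If $y>4u$, let $q=\lceil u\rceil\le2u$, and let $j''$ be the integer $q+1$ steps from $j$ towards $\mu$. Then $|j''-\mu|=y-1-q$ and $|j'-\mu|\ge y-1$. Hence
\[
\frac{\phi(j'')}{\phi(j')}\ge\exp\Bigl(\frac{q\,(2(y-1)-q)}{2\varsigma_a^2}\Bigr)\ge e^{2\eps_0q}.
\]
Also $\lambda(q+1)=\tanh(\eps_0/2)\,e^{-\eps_0(q+1)}\ge\frac13\eps_0e^{-\eps_0q}$, because $\eps_0\le\frac14$. It follows that
\[
(\phi*\lambda)(j)\ge\lambda(q+1)\,\phi(j'')\ge\tfrac13\eps_0e^{\eps_0u}\phi(j')\ge\frac{\phi(j')}{\kappa\eps_0}.
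\]
Therefore $f(j')\le(\eps_0+e^{\eps_0})\,\kappa\,(\phi*\lambda)(j)\le e^\eps f(j)$.
\end{proof}

\end{document}
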